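\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vn}{VN}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Sat}{Sat}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\du}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\Mcb}{M^{\mathrm{cb}}A(G)}
\newcommand{\BL}{\mathcal{B}(L^2(G))}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\tN}{\tilde{\mathfrak{N}}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}

\begin{document}

\title[Coefficients, null spaces and harmonic operators]
{Coefficients in the group von Neumann algebra, null spaces and harmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
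We show how a bounded operator on $L^2(G)$ can be rebuilt, by an explicit
formula, from multiplication operators and a matrix of coefficients lying in
$\vn(G)$. This gives a short elementary proof of the theorem of Anoussis,
Katavolos and Todorov that the common null space in $\BL$ of a family of
Herz-Schur multipliers is the weak* closed masa-bimodule generated by their
common null space in $\vn(G)$. We also recover their annihilation formula
and, without using spectral synthesis, their extension of the theorem of
Neufang and Runde on harmonic operators.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

In this note we give a direct proof of the main theorem of Anoussis,
Katavolos and Todorov in \cite{akt2}. A family $\Sigma$ of completely bounded
multipliers of the Fourier algebra $A(G)$ acts both on the group von Neumann
algebra $\vn(G)$ and on $\BL$, and so has two common null spaces,
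$\fN(\Sigma)$ and $\tN(\Sigma)$. The theorem \cite[Theorem 2.8]{akt2} states
that
\[
\tN(\Sigma)=\Bim(\fN(\Sigma)),
\]
where the right hand side is the weak* closed bimodule generated by
$\fN(\Sigma)$ over the algebra $\cl D$ of multiplication operators.

Equivalently, the space $\tH_\Sigma$ of jointly harmonic operators is the
bimodule generated by the space $\cl H_\Sigma$ of jointly harmonic
functionals. When $\Sigma$ consists of normalised positive definite
functions, it is deduced in \cite[Theorem 2.13]{akt2}, with the help of
spectral synthesis for closed subgroups \cite{tt}, that
$\tH_\Sigma=(\cl D\cup\cl H_\Sigma)''$. The case of one function is due to
Neufang and Runde \cite{nr} under additional hypotheses; see \cite{knr} for
an unrestricted version for quantum groups.

The difficulty in \cite{akt2} is carried by the annihilation formula
$\Sat(J)^\perp=\Bim(J^\perp)$ for closed ideals $J$ of $A(G)$, whose proof
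occupies Section 3 of \cite{akt1}. There, following \cite{st} and \cite{lt},
the right translates of a trace class kernel are integrated against
coefficients of irreducible representations. One has to show that the
resulting functions are locally Schur multipliers, and to control several
series in the trace norm.

The simplest earlier proof known to us is that of Andreou
\cite[Sections 4 and 6]{an}. He identifies the two sides of the annihilation
formula with the Fubini and the spatial crossed product of the
$\vn(G)$-comodule $J^\perp$. He shows that these crossed products agree by
passing to the dual action and proving that all $L^\infty(G)$-comodules are
non-degenerate and saturated. The comparison of the two crossed products has
recently been extended to locally compact quantum groups by Crann, De Ro and
Krajczok \cite{cdk}.

Here all of this is replaced by one computation. To an operator $T$ we attach
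coefficients $T_{ij}\in\vn(G)$ which, by their very definition, are
annihilated by every multiplier that annihilates $T$. We then write down
functions $a_j$ for which $\sum_{i,j}M_{a_i}^*T_{ij}M_{a_j}$ is an average of
right translates of $T$ over a small neighbourhood of the identity
(Proposition \ref{p_rec}). Shrinking the neighbourhood proves the theorem
(Theorem \ref{th_main}). Beyond the facts needed to formulate the result, the
argument uses only the left invariance of Haar measure, expansion in an
orthonormal basis and the continuity of translations in $L^2(G)$. It needs no
reduction to ideals, no irreducible representations and no theory of
comodules or crossed products. The annihilation formula comes out as a
by-product (Corollary \ref{c_ann}). In Section \ref{s_harm} we treat harmonic
operators, using a commutator estimate in place of spectral synthesis. The
results of \cite{akt2} on cosets and on supports are not discussed.

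Several of the ingredients are old. The unitary $U$ and the map
$T\mapsto\widehat T$ below are the fundamental unitary and the standard
coaction from the duality theory of crossed products \cite{nt}; they are also
used in \cite{an}. Integration over right translates, combined with an
orthonormal expansion, appears in \cite{st,lt,akt1}. The plan of deriving a
bimodule identity from a Fej\'er type formula was followed in \cite{cn}, for
the dual problem of $\vn(G)$-bimodules, and in \cite{ckn}, for discrete
quantum groups, in both cases under the approximation property. Our
contribution is the elementary formula (\ref{eq_main}), valid for every $G$,
and the resulting proof. The fixed point lemma of Section \ref{s_harm} is
known, and is credited there.

\medskip

\noindent\textbf{Preliminaries and Notation }
As in \cite{akt2}, $G$ is a second countable locally compact group. Integrals
are taken with respect to a left Haar measure $m$, and inner products are
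linear in the first variable. For $\xi\in L^2(G)$ we put
\[
(\lambda_s\xi)(t)=\xi(s^{-1}t),\qquad \xi_r(s)=\xi(sr).
\]
The maps $s\mapsto\lambda_s\xi$ and $r\mapsto\xi_r$ are continuous from $G$
to $L^2(G)$. Multiplication by $a\in L^\infty(G)$ is denoted by $M_a$, and
$\cl D=\{M_a:a\in L^\infty(G)\}$. If $\cl T\subseteq\BL$, then $\Bim(\cl T)$
is the weak* closed linear span of $\cl D\,\cl T\,\cl D$.

The Fourier algebra $A(G)$ consists of the functions
$u(s)=(\lambda_s\xi,\eta)$ with $\xi,\eta\in L^2(G)$. Its dual is
$\vn(G)=\{\lambda_s:s\in G\}''$, under the pairing $\du{X}{u}=(X\xi,\eta)$
\cite{ey}. A multiplier $\sigma$ of $A(G)$ acts on $\vn(G)$ by
$\du{\sigma\cdot X}{u}=\du{X}{\sigma u}$. The multipliers for which this
action is completely bounded form the algebra $\Mcb$, which contains the
constants and, contractively, $A(G)$.

We realise the predual of $\BL$ as the space $T(G)$ of functions
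\[
h(s,t)=\sum_k f_k(s)\overline{g_k(t)},\qquad \sum_k\|f_k\|_2\|g_k\|_2<\infty,
\]
with the pairing $\du{T}{h}=\sum_k(Tf_k,g_k)$. Two such functions are
identified if they agree for all $s,t$ outside a null subset of $G$. It is
convenient to write the pairing without coordinates. If $K$ is a separable
Hilbert space and $F,F'\in L^2(G;K)=L^2(G)\otimes K$, then
\begin{equation}\label{eq_pair}
\du{T}{h}=((T\otimes I)F,F'),\qquad\text{where } h(s,t)=(F(s),F'(t))_K;
\end{equation}
to see this, take for $f_k$ and $g_k$ the coordinates of $F$ and $F'$ in an
orthonormal basis of $K$.

For $\sigma\in\Mcb$ let $N(\sigma)(s,t)=\sigma(ts^{-1})$. Multiplication by
$N(\sigma)$ is an operator on $T(G)$ of norm $\|\sigma\|_{\mathrm{cb}}$
\cite{bf,sp}. Its adjoint $S_{N(\sigma)}$ is the action of $\sigma$ on $\BL$:
\[
\du{S_{N(\sigma)}(T)}{h}=\du{T}{N(\sigma)h},\qquad h\in T(G).
\]
Thus $S_{N(\sigma)}$ is a weak* continuous $\cl D$-bimodule map, it depends
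linearly on $\sigma$, and $S_{N(\tau\sigma)}=S_{N(\tau)}S_{N(\sigma)}$. It
sends $\lambda_s$ to $\sigma(s)\lambda_s$, and therefore sends each
$X\in\vn(G)$ to $\sigma\cdot X$.

\section{Coefficients and null spaces}\label{s_null}

The null spaces of a set $\Sigma\subseteq\Mcb$ are
\begin{align*}
\fN(\Sigma)&=\{X\in\vn(G):\sigma\cdot X=0\text{ for all }\sigma\in\Sigma\},\\
\tN(\Sigma)&=\{T\in\BL:S_{N(\sigma)}(T)=0\text{ for all }\sigma\in\Sigma\}.
\end{align*}
To pass from the second to the first, fix an orthonormal basis
$e_1,e_2,\dots$ of $L^2(G)$. Given $T\in\BL$, define its \emph{coefficients}
$T_{ij}\in A(G)^*=\vn(G)$ by
\begin{equation}\label{eq_coef}
\du{T_{ij}}{u}=(S_{N(u)}(T)e_j,e_i),\qquad u\in A(G).
\end{equation}

We first observe that they are the entries of a single bounded operator on
$L^2(G)\otimes L^2(G)=L^2(G\times G)$. By left invariance, the formula
$(UF)(s,r)=F(s,sr)$ defines a unitary $U$ on this space. Put
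\[
\widehat T=U^*(T\otimes I)U.
\]

\begin{lemma}\label{l_mat}
For all $\xi,\eta\in L^2(G)$,
\[
(T_{ij}\xi,\eta)=(\widehat T(e_j\otimes\xi),e_i\otimes\eta).
\]
\end{lemma}

\begin{proof}
Let $u(s)=(\lambda_s\xi,\eta)$, $F=U(e_j\otimes\xi)$ and
$F'=U(e_i\otimes\eta)$. As $L^2(G)$-valued functions of the first variable,
$F(s)=e_j(s)\lambda_{s^{-1}}\xi$ and $F'(t)=e_i(t)\lambda_{t^{-1}}\eta$.
Hence
\[
(F(s),F'(t))=u(ts^{-1})\,e_j(s)\overline{e_i(t)},
\]
and (\ref{eq_pair}) gives
$((T\otimes I)F,F')=(S_{N(u)}(T)e_j,e_i)=\du{T_{ij}}{u}=(T_{ij}\xi,\eta)$.
\end{proof}

\begin{proposition}\label{p_rec}
Every $T\in\BL$ belongs to the weak* closed $\cl D$-bimodule generated by its
coefficients $T_{ij}$.
\end{proposition}

\begin{proof}
Call this bimodule $\cl U$. Let $O=O^{-1}$ be a compact neighbourhood of the
identity, and set
\[
\phi=m(O)^{-1/2}\chi_O,\qquad a_j(x)=(\lambda_x\phi,e_j).
\]
Since $\|\phi\|_2=1$, we have $|a_j|\le1$, and
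\[
(V\xi)(s,x)=\phi(x^{-1}s)\xi(x)
\]
defines an isometry $V:L^2(G)\to L^2(G\times G)$. Expanding in the variable
$s$, and substituting $x=sr$, we obtain respectively
\[
V\xi=\sum_j e_j\otimes a_j\xi
\qquad\text{and}\qquad
(UV\xi)(s,r)=\phi(r^{-1})\,\xi_r(s).
\]
Now compute $(\widehat TV\xi,V\eta)=((T\otimes I)UV\xi,UV\eta)$ in two ways,
from the first expression and Lemma \ref{l_mat}, and from the second
expression. The result is
\begin{equation}\label{eq_main}
\lim_{n}\sum_{i,j\le n}(M_{a_i}^*T_{ij}M_{a_j}\xi,\eta)
=(V^*\widehat TV\xi,\eta)
=\frac1{m(O)}\int_O(T\xi_r,\eta_r)\,dr .
\end{equation}

The operator $\sum_{i,j\le n}M_{a_i}^*T_{ij}M_{a_j}$ lies in $\cl U$. It
equals $V_n^*\widehat TV_n$, where $V_n$ is the contraction
$\xi\mapsto\sum_{j\le n}e_j\otimes a_j\xi$; so, like $V^*\widehat TV$, it has
norm at most $\|T\|$. On bounded sets the weak operator topology coincides
with the weak* topology, and hence the first equality in (\ref{eq_main})
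shows that $V^*\widehat TV\in\cl U$. Since $r\mapsto(T\xi_r,\eta_r)$ is
continuous, the second equality shows that $V^*\widehat TV\to T$ weak* as $O$
shrinks to the identity. Thus $T\in\cl U$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.8]{akt2}}]\label{th_main}
Let $\Sigma\subseteq\Mcb$ be arbitrary. Then
\[
\tN(\Sigma)=\Bim(\fN(\Sigma)).
\]
\end{theorem}

\begin{proof}
The space $\tN(\Sigma)$ is a weak* closed $\cl D$-bimodule containing
$\fN(\Sigma)$, so it contains $\Bim(\fN(\Sigma))$. Conversely, let
$T\in\tN(\Sigma)$. For $\sigma\in\Sigma$ and $u\in A(G)$,
\[
\du{\sigma\cdot T_{ij}}{u}=\du{T_{ij}}{u\sigma}
=\bigl(S_{N(u)}(S_{N(\sigma)}(T))e_j,e_i\bigr)=0.
\]
Thus every $T_{ij}$ is in $\fN(\Sigma)$, and $T\in\Bim(\fN(\Sigma))$ by
Proposition \ref{p_rec}.
\end{proof}

\begin{remark}
The proof also controls norms: each $T\in\tN(\Sigma)$ is a weak* limit of
operators of norm at most $\|T\|$ in the linear span of
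$\cl D\,\fN(\Sigma)\,\cl D$.
\end{remark}

\begin{remark}
If $G$ is discrete, take the basis $(\delta_s)_{s\in G}$ and let $O$ consist
of the identity alone. Then $a_s=\delta_s$ and
$T_{t,s}=(T\delta_s,\delta_t)\lambda_{ts^{-1}}$, and {\rm(\ref{eq_main})}
becomes the expansion of $T$ in matrix units.
\end{remark}

Although the annihilation formula was not needed above, it follows in the
same way. For a closed ideal $J\subseteq A(G)$, the space $\Sat(J)$ is the
closed $L^\infty(G)$-bimodule in $T(G)$ generated by the functions
$N(u)\chi_{L\times L}$, where $u\in J$ and $L\subseteq G$ is compact. We write
$J^\perp$ for the annihilator of $J$ in $\vn(G)$.

\begin{corollary}[{\cite[Theorem 3.2]{akt1}, \cite[Proposition 2.7]{akt2}}]
\label{c_ann}
If $J$ is a closed ideal of $A(G)$, then
$\Sat(J)^\perp=\tN(J)=\Bim(J^\perp)$.
\end{corollary}

\begin{proof}
An operator $T$ annihilates $\Sat(J)$ exactly when $(S_{N(u)}(T)f,g)=0$ for
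all $u\in J$ and all bounded, compactly supported $f,g$. Such functions are
dense in $L^2(G)$, and the first equality follows. Since $J$ is an ideal,
$J^\perp\subseteq\fN(J)$, and so $\Bim(J^\perp)\subseteq\tN(J)$. If
$T\in\tN(J)$, then $T_{ij}\in J^\perp$ by (\ref{eq_coef}), and Proposition
\ref{p_rec} gives $T\in\Bim(J^\perp)$.
\end{proof}

\section{Harmonic operators and commutants}\label{s_harm}

For $\Sigma\subseteq\Mcb$, the \emph{$\Sigma$-harmonic functionals} and the
\emph{$\Sigma$-harmonic operators} \cite{chulau,nr,akt2} are, respectively,
the elements of
\begin{align*}
\cl H_\Sigma&=\{X\in\vn(G):\sigma\cdot X=X\text{ for all }\sigma\in\Sigma\},\\
\tH_\Sigma&=\{T\in\BL:S_{N(\sigma)}(T)=T\text{ for all }\sigma\in\Sigma\}.
\end{align*}
Applied to the set $\{\sigma-\mathbf 1:\sigma\in\Sigma\}$, Theorem
\ref{th_main} reads as follows.

\begin{corollary}[{\cite[Corollary 2.12]{akt2}}]\label{c_harm}
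For every $\Sigma\subseteq\Mcb$ we have $\tH_\Sigma=\Bim(\cl H_\Sigma)$.
\end{corollary}

Let $P^1(G)\subseteq\Mcb$ be the set of continuous positive definite
functions taking the value $1$ at the identity. For $\Sigma\subseteq P^1(G)$
it remains to see that $\tH_\Sigma$ is an algebra. This is an instance of a
known fact about completely positive maps with commuting normal coefficients;
see \cite[Section 4]{ma}, and \cite{lw} for positive coefficients. We include
a proof, for which no novelty is claimed. The identity (\ref{eq_comm}) is
standard (see the introduction of \cite{ma}), and the idea of using that the
commutators are again fixed points is, as far as we know, due to Prunaru
\cite{pr}.

\begin{lemma}\label{l_fix}
Let $(B_k)$ be a sequence in $\cl D$ with $\sum_kB_k^*B_k=I$, and let
$\Phi(T)=\sum_kB_k^*TB_k$, the sums converging weak*. Then $\Phi(T)=T$ if and
only if $T$ commutes with every $B_k$. In particular, the fixed points of
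$\Phi$ form a von Neumann algebra containing $\cl D$.
\end{lemma}

\begin{proof}
The map $\Phi$ is a positive unital $\cl D$-bimodule map, and it fixes every
operator that commutes with all the $B_k$. If $\Phi(X)=X$, then
$\Phi(X^*)=X^*$, and multiplying out gives
\begin{equation}\label{eq_comm}
\sum_k(XB_k-B_kX)^*(XB_k-B_kX)=\Phi(X^*X)-X^*X.
\end{equation}
Suppose that $\Phi(T)=T$, fix $k$, and let $C=TB_k-B_kT$. By the bimodule
property, $\Phi(C)=C$. Taking $X=T$ and $X=C$ in (\ref{eq_comm}), we find
\[
\Phi(T^*T)\ge T^*T+C^*C,\qquad \Phi(C^*C)\ge C^*C.
\]
By induction, $T^*T+nC^*C\le\Phi^n(T^*T)\le\|T\|^2I$ for all $n$, and so
$C=0$. The fixed point space is therefore the commutant of $\{B_k\}$. It is
selfadjoint, hence a von Neumann algebra, and it contains $\cl D$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.13]{akt2}}]\label{th_nr}
If $\Sigma\subseteq P^1(G)$, then $\tH_\Sigma$ is a von Neumann algebra,
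namely $(\cl D\cup\cl H_\Sigma)''$.
\end{theorem}

\begin{proof}
Let $\sigma\in\Sigma$. By the GNS construction,
$\sigma(s)=(\pi(s)\zeta,\zeta)$ for a continuous unitary representation $\pi$
on a separable Hilbert space and a unit vector $\zeta$. Let $b_k(s)$ be the
coordinates of $\pi(s^{-1})\zeta$ in an orthonormal basis. Then
\[
\sum_k|b_k(s)|^2=1,\qquad N(\sigma)(s,t)=\sum_kb_k(s)\overline{b_k(t)},
\]
so that $S_{N(\sigma)}(T)=\sum_kM_{b_k}^*TM_{b_k}$. By Lemma \ref{l_fix},
$\tH_\Sigma$ is an intersection of von Neumann algebras containing $\cl D$.
It also contains $\cl H_\Sigma$, and Corollary \ref{c_harm} yields
\[
(\cl D\cup\cl H_\Sigma)''\subseteq\tH_\Sigma=\Bim(\cl H_\Sigma)
\subseteq(\cl D\cup\cl H_\Sigma)''.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} D. Andreou, \emph{Crossed products of dual operator spaces and a
characterization of groups with the approximation property}, J. Operator
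Theory \textbf{89} (2023), 521--570. Section numbers refer to
arXiv:2004.07169.

\bibitem{akt1} M. Anoussis, A. Katavolos and I. G. Todorov, \emph{Ideals of
$A(G)$ and bimodules over maximal abelian selfadjoint algebras}, J. Funct.
Anal. \textbf{266} (2014), 6473--6500.

\bibitem{akt2} M. Anoussis, A. Katavolos and I. G. Todorov, \emph{Ideals of
the Fourier algebra, supports and harmonic operators}, Math. Proc. Cambridge
Philos. Soc. \textbf{161} (2016), 223--235. Statement numbers refer to
arXiv:1407.3380.

\bibitem{bf} M. Bo\.zejko and G. Fendler, \emph{Herz-Schur multipliers and
completely bounded multipliers of the Fourier algebra of a locally compact
group}, Boll. Un. Mat. Ital. A (6) \textbf{3} (1984), 297--302.

\bibitem{chulau} C.-H. Chu and A. T.-M. Lau, \emph{Harmonic functions on
groups and Fourier algebras}, Lecture Notes in Math. 1782, Springer, 2002.

\bibitem{cdk} J. Crann, J. De Ro and J. Krajczok, \emph{Actions of quantum
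groups on dual operator spaces and their crossed products}, arXiv:2609.02822.

\bibitem{ckn} J. Crann, S. Kazemi and M. Neufang, \emph{Fej\'er
representations for discrete quantum groups and applications},
arXiv:2502.05125.

\bibitem{cn} J. Crann and M. Neufang, \emph{A non-commutative Fej\'er theorem
for crossed products, the approximation property, and applications},
arXiv:1901.08700.

\bibitem{ey} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement
compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{knr} M. Kalantar, M. Neufang and Z.-J. Ruan, \emph{Realization of
quantum group Poisson boundaries as crossed products}, arXiv:1407.1324.

\bibitem{lw} W. Liu and J. Wu, \emph{Fixed points of commutative L\"uders
operations}, arXiv:0908.2475.

\bibitem{lt} J. Ludwig and L. Turowska, \emph{On the connection between sets
of operator synthesis and sets of spectral synthesis for locally compact
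groups}, J. Funct. Anal. \textbf{233} (2006), 206--227.

\bibitem{ma} B. Magajna, \emph{Fixed points of normal completely positive
maps on $B(\cl H)$}, arXiv:1105.1914.

\bibitem{nt} Y. Nakagami and M. Takesaki, \emph{Duality for crossed products
of von Neumann algebras}, Lecture Notes in Math. 731, Springer, 1979.

\bibitem{nr} M. Neufang and V. Runde, \emph{Harmonic operators: the dual
perspective}, Math. Z. \textbf{255} (2007), 669--690.

\bibitem{pr} B. Prunaru, \emph{Fixed points for L\"uders operations and
commutators}, J. Phys. A \textbf{44} (2011), 185203.

\bibitem{sp} N. Spronk, \emph{Measurable Schur multipliers and completely
bounded multipliers of the Fourier algebras}, Proc. London Math. Soc. (3)
\textbf{89} (2004), 161--192.

\bibitem{st} N. Spronk and L. Turowska, \emph{Spectral synthesis and operator
synthesis for compact groups}, J. London Math. Soc. (2) \textbf{66} (2002),
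361--376.

\bibitem{tt} M. Takesaki and N. Tatsuuma, \emph{Duality and subgroups, II},
J. Funct. Anal. \textbf{11} (1972), 184--190.

\end{thebibliography}

\end{document}
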